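\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\d{\partial}
\def\kin{k_{\mathrm{in}}}
\def\hH{\hat H}

\begin{document}

\title[Integrable deformations are local or of Benjamin--Ono type]{Integrable deformations of semisimple hierarchies of hydrodynamic type are local or of Benjamin--Ono type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders and for any number of components, how the Hilbert transform can enter an integrable Hamiltonian deformation of a semisimple hierarchy of hydrodynamic type. If no characteristic family is dispersionless, then up to a Miura transformation the deformation consists of independent copies of the Benjamin--Ono hierarchy driving a local hierarchy. It follows that the Benjamin--Ono hierarchy has no functional moduli, and that dispersive deformations of a semisimple Poisson pencil in this class are equivalent to local ones.
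\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic setup}

We study Hamiltonian systems with $n$ components of the form
\[
\frac{\d u^i}{\d t}=D\frac{\delta F}{\delta u^i},\qquad
F=\int f(u)\,dx+\epsilon F^{[1]}+\epsilon^2F^{[2]}+\cdots,\qquad D=-\sqrt{-1}\,\d_x .
\]
In the classification programme of Dubrovin and Zhang~\cite{dz,d06} the corrections are \emph{local}: $F^{[d]}$ is the integral of a differential polynomial of degree $d$. This leaves out one of the basic integrable perturbations of the Hopf equation, the Benjamin--Ono (BO) equation, whose Hamiltonian is
\[
\int\Big(\frac{u^3}{6}+\frac{\epsilon h}{4}\,u|D|u\Big)dx .
\]
Here $|D|$ is the composition of $\d_x$ with the Hilbert transform. The same dispersion governs internal waves in deep fluids and the hydrodynamics of the Calogero--Sutherland model~\cite{abw}. Its critical behaviour differs from that of local perturbations~\cite{mra,bmm}.

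We therefore let $F^{[d]}$ be any translation invariant functional whose Fourier symbols are continuous, homogeneous of degree $d$, and polynomial away from the hyperplanes where a partial sum of wave numbers vanishes. This covers every expression built from functions of $u$ and the operators $\d_x$ and $|D|$, nested to any depth. Miura transformations are enlarged accordingly, and may contain the Hilbert transform itself.

A \emph{hierarchy} is a vector space of such functionals that commute pairwise. We call it \emph{semisimple} if the Hessians of the hydrodynamic limits $f$ are diagonal at $u=0$ and the $3n$ numbers $\d_i^2f(0)$, $\d_i^3f(0)$, $\d_i^4f(0)$ can be prescribed independently. For $n=1$ it is enough to have one conservation law in general position besides the momentum and the Hamiltonian. For any $n$ the condition holds if all hydrodynamic conservation laws of a diagonalizable Hamiltonian system with distinct velocities survive the deformation, because they can be prescribed freely on the axes of the Riemann invariants~\cite{ts}. We call a hierarchy \emph{dispersive} if none of its $n$ dispersion relations is linear.

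\subsection{Classification of deformations and the locality problem}

For local bihamiltonian structures the deformation problem is solved.

\begin{theorem}[\cite{lz05,dlz,cps}]\label{thm:known}
The Miura classes of local deformations of a semisimple Poisson pencil of hydrodynamic type correspond bijectively to collections of $n$ functions of one variable, the central invariants.
\end{theorem}

Local Hamiltonian perturbations also carry functional parameters~\cite{d06}. For the scalar tau-symmetric case see~\cite{hi}, and for weakly nonlocal pencils, which contain $\d_x^{-1}$, see~\cite{lsv}.

Much less is known once the Hilbert transform is allowed. Mikhailov and Novikov~\cite{mn02,mn03} found the integrable members of a six-parameter family of scalar equations with BO dispersion and quadratic nonlinearity. Equations with the nonlinearity $uu_x$ and an unknown dispersion are treated in~\cite{mn02,zooc}. We know of no result that allows corrections of all orders or several components. One could expect that every semisimple hierarchy has a second family of deformations, of first order in $\epsilon$, with its own central invariants. Our main result shows that this is not so.

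\begin{theorem}\label{thm:main}
In a semisimple dispersive hierarchy every dispersion relation has order two or three. Let $m$ of them have order two. Then, after a Miura transformation, $m$ of the fields obey $m$ independent BO hierarchies, and the remaining fields obey a local hierarchy whose times are shifted by the potentials of the BO fields.

If $m=0$, a canonical transformation makes all the Hamiltonians local. If $m=n$, a canonical transformation turns them into sums of BO Hamiltonians of the separate fields.
\end{theorem}

In particular the BO hierarchy is rigid (Corollary~\ref{cor:rigid}), and a hierarchy whose characteristic families are all coupled has only local dispersive deformations (Corollary~\ref{cor:coupled}). A second Poisson bracket excludes BO fields altogether.

\begin{theorem}\label{thm:pencil}
Let $P_1=D$, and let $P_2$ be a compatible Poisson bracket with continuous symbols as above. Assume that $(P_1,P_2)$ deforms a pencil of hydrodynamic type that is semisimple at $u=0$. Write the symbol of $P_2$ at $u=0$ as $kQ(k)$, and assume that no eigenvalue of $Q(k)$ is constant. Then a Miura transformation that preserves $P_1$ and the hydrodynamic limit makes $P_2$ local.
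\end{theorem}

For a local pencil the last assumption holds when the central invariants do not vanish at $u=0$. Thus, in this range, the Hilbert transform adds nothing to the classification of Theorem~\ref{thm:known}. This agrees with the fact that the bihamiltonian formulation of BO in~\cite{fs} needs an additional space variable.

All statements are formal, both in $\epsilon$ and in $u$, and the first bracket is kept constant. We do not treat dispersionless families. We also do not classify the local hierarchies, or the time shifts, that can appear in Theorem~\ref{thm:main}.

\subsection{Methods of proof and organization of the paper}

We use Fourier symbols, as Zakharov and Schulman~\cite{zs}, Sanders and Wang~\cite{sw}, and Mikhailov and Novikov~\cite{mn02} do. From these works we take the idea that the coprimality of resonance functions reduces a problem to terms of low degree in $u$. Here the problem reduces to two residues of the formal linearizing map.

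The new ingredient is a wall-crossing argument. The branch of a symbol on one chamber can be restricted to a resonance that lies far from that chamber. The resulting identities compare the residues in different chambers, and they leave only the local solutions and the BO solution.

Section~\ref{sec:symbols} sets up the formalism, states the precise form of Theorem~\ref{thm:main}, and derives its consequences. Section~\ref{sec:proof} contains the proof.

\subsection{Conventions}

Coefficients are complex. We omit $\epsilon$, whose power is recorded by the degree in the wave numbers. The \emph{initial form} of a series is its nonzero homogeneous part of lowest degree. Dots stand for terms of higher degree. There is no implicit summation, except over the colour of a new leg, as explained below.

\section{Symbols, hierarchies and Poisson pencils}\label{sec:symbols}

\subsection{Basic definitions}

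Let $A$ be a set of at least two \emph{legs}. For $I\subset A$ put $p_I=\sum_{a\in I}p_a$, and similarly for other variables. The \emph{walls} $p_I=0$, $\emptyset\ne I\ne A$, cut the space $\{p\in\R^A: p_A=0\}$ into \emph{chambers}. A \emph{configuration} is a chamber together with a \emph{colour} in $\{1,\dots,n\}$ for each leg. The \emph{sign} of the leg $a$ is the sign of $p_a$.

A \emph{regular symbol} assigns to every configuration on $A$ an element of the factorial ring
\[
R_A=\C[[k_a:a\in A]]/(k_A).
\]
A \emph{meromorphic} symbol takes values in the field of fractions. Symbols are regular unless we say otherwise. A symbol is \emph{local} if it does not depend on the chamber. It is \emph{continuous} if its values on two chambers adjacent along $p_I=0$ agree modulo $k_I$. The real point $p$ only selects a chamber, while the formal momenta $k_a$ can be specialized freely.

A \emph{functional} is a sequence of symmetric symbols $F_r$ with $r\geq2$ legs. It stands for
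\[
\sum_r\frac1{r!}\sum_{i_1,\dots,i_r}\ \sum_{k_1+\dots+k_r=0}F_r\,\hat u^{i_1}(k_1)\cdots\hat u^{i_r}(k_r).
\]
Local symbols describe integrals of differential polynomials. The constant terms of a continuous functional do not depend on the chamber, and they define its hydrodynamic limit $f(u)$.

For $I\subset A$ let $F(I)$ be the value of $F$ on the legs of $I$ and one \emph{new leg} of momentum $-k_I$, in the induced chamber. The Poisson bracket is
\[
\{F,G\}=\sum_{\emptyset\ne I\ne A}k_I\,F(I)\,G(I^c),
\]
where the two new legs have the same colour, which is summed over.

A vector field, or a map, is a sequence of symbols $X_r$, $r\geq 1$, with $r$ symmetric inputs and one output. We denote the total momentum of the inputs by $\kin$, so that the output carries $-\kin$. Compositions are computed by inserting outputs into inputs. The flow of $F$ is $X_r=\kin F_{r+1}$.

A \emph{Miura transformation} is a map with regular symbols and linear part $1+O(k)$. We do not require continuity. We call it \emph{canonical} if it is composed of a linear map that preserves the bracket and of time-one maps of regular functionals with at least three legs. Canonical transformations do not change hydrodynamic limits.

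\subsection{Hierarchies}\label{sec:hier}

A hierarchy is a vector space $V$ of commuting continuous functionals. We collect their symbols into $V^*$-valued symbols $H_r$, by setting $H_r(F)=F_r$. Define $\nu_i,\nu_i',\nu_i''\in V^*$ by
\[
\nu_i(F)=\d_i^2f(0),\qquad \nu'_i(F)=\d_i^3f(0),\qquad \nu''_i(F)=\d_i^4f(0).
\]
From now on $V$ is semisimple, so the Hessians at $0$ are diagonal and these $3n$ covectors are linearly independent. We put $V_0=\bigcap_j\ker\nu_j$.

The matrices $F_2(k,-k)$ commute, and one of them has simple spectrum at $k=0$. On the chamber $p>0$ we diagonalize them by a series $C(k)=1+O(k)$, and on the other chamber we use $C(-k)^{-T}$. This transformation is canonical and continuous. The linear parts of the flows are now diagonal. Their entries are $V^*$-valued series $\omega_i(k)=\nu_ik+\cdots$ for $p>0$, and $-\omega_i(-k)$ for $p<0$. The hierarchy is dispersive if $\omega_i(k)\ne\nu_ik$ for all $i$. The order of vanishing of $\omega_i(k)-\nu_ik$ is then called the \emph{order} $m_i$.

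For a configuration let $\omega_a$ be the series that corresponds to the colour and sign of the leg $a$, and put
\[
\Omega=\sum_{a\in A}\omega_a(k_a).
\]
Note that $\Omega=\Omega(I)+\Omega(I^c)$. Commutativity says that, for $r\geq3$,
\begin{equation}\label{eq:comm}
\Omega\wedge H_r+\sum_{\{I,I^c\}}k_I\,H(I)\wedge H(I^c)=0 .
\end{equation}
The sum runs over unordered splittings of the legs into two parts of size at least two.

\subsection{The Benjamin--Ono hierarchy and twisted products}\label{sec:bo}

Let $n=1$, let $h\neq0$, and let $f=O(u^2)$ be a formal series. Define a functional $B^h_f$ by the symbols
\begin{equation}\label{eq:bo}
\frac1r\sum_{\sigma\in S_r}f'[hq_1^\sigma,\dots,hq^\sigma_r],\qquad
q^\sigma_j=\sum_{s\leq j}k_{\sigma(s)}-\min_l\sum_{s\leq l}k_{\sigma(s)} .
\end{equation}
The square brackets denote the divided difference. The minimum is a linear function on each chamber.

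\begin{lemma}\label{lem:bo}
For fixed $h$, the functionals $B_f^h$ form a semisimple dispersive hierarchy. The hydrodynamic limit of $B^h_f$ is $f$, and its dispersion relation is $f'(hk)/h$.
\end{lemma}

\begin{proof}
Everything except commutativity can be read off from~\eqref{eq:bo}. Let $L=hD+T_u$ act on the Hardy space of the circle, where $T_u$ is the Toeplitz operator. The functionals $\langle(\lambda-L)^{-1}1,1\rangle$ commute for all values of $\lambda$, see~\cite{ns,gk}. By Cramer's rule the logarithm of this functional is
\[
-\log\lambda+\sum_{r\geq1}\frac1r\sum_{q}\prod_{j=1}^r\frac{\hat u(q_j-q_{j-1})}{\lambda-hq_j},
\]
where $q$ runs over the integer sequences $q_1,\dots,q_r=q_0$ with minimum $0$. For polynomial $f$, multiplying by $f'(\lambda)$ and summing the residues gives $B^h_f$. So for polynomial $f,g$ the symbols of $\{B_f^h,B_g^h\}$ vanish at integer points, hence identically. The general case follows, because each coefficient of the bracket involves finitely many coefficients of $f$ and $g$.
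\end{proof}

The choice $f=u^3/6$ gives the BO Hamiltonian.

Now let $w^i$, $i\in B$, be fields that evolve by BO flows
\[
\d_Fw^i=DJ_F^i,\qquad J^i_F=\delta B^{h_i}_{f_i}/\delta w^i,
\]
where the $f_i$ depend linearly on a parameter $F$. Introduce potentials by $D\phi^i=w^i$ and $\d_F\phi^i=J^i_F$. Let $X^0_F$ and $Y_i$, $i\in B$, be pairwise commuting local vector fields in other variables $\mathsf v$. For a local expression $E(\mathsf v)$ put
\[
[E]=\exp\Big(\sum_{i\in B}\phi^iY_i\Big)E ,
\]
where the $Y_i$ do not act on $\phi$. In other words, we set the time of the flow $Y_i$ equal to $\phi^i$. This is a variant of a reciprocal transformation.

Let $v=[\mathsf v]$. The identity $[DE]=D[E]-\sum_i w^i[Y_iE]$ expresses every $[E]$ through $w$ and $v$ with regular symbols, by induction on the degree in $w$ and on the number of derivatives. Hence
\begin{equation}\label{eq:twist}
\d_Fw^i=DJ^i_F,\qquad \d_Fv=[X_F^0]+\sum_{i\in B}J_F^i\,[Y_i]
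\end{equation}
is a commuting family of regular vector fields. We call it a \emph{twisted product}.

\subsection{The main theorem}

The following statement, proved in Section~\ref{sec:proof}, is the precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:A}
Let $V$ be a semisimple dispersive hierarchy.
\begin{enumerate}
\item[(a)] Each $m_i$ equals $2$ or $3$, and $\omega_i=\nu_ik+a_i\nu_i'k^{m_i}+\cdots$ with $a_i\neq0$. If $m_i=3$, then $\omega_i$ is odd. Put $B=\{i:m_i=2\}$ and $K=\{i:m_i=3\}$.
\item[(b)] If $i\in B$ and $j\ne i$, then $\d_i^2\d_jf(0)=0$ for every $F\in V$.
\item[(c)] A Miura transformation takes the flows of $V$ to a twisted product~\eqref{eq:twist} with $h_i=2a_i$.
\item[(d)] If $B$ or $K$ is empty, this transformation can be chosen canonical.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rigid}
Let $n=1$, and let $F$ be a continuous functional with $F_2=f''(0)+\alpha|k|+\cdots$, $\alpha\neq0$. Suppose that $F$ commutes with one continuous functional whose hydrodynamic limit $g$ satisfies $f'''g''''\ne f''''g'''$ at $0$. Then $F$ is canonically equivalent to $B^h_f$, where $h=2\alpha/f'''(0)$.
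\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:A} to the span of these two functionals and $\int u^2dx$.
\end{proof}

The number $\d_i^2\d_jf(0)$ is the derivative of the $i$-th characteristic velocity in the $j$-th characteristic direction. Parts (b) and (d) therefore give the following.

\begin{corollary}\label{cor:coupled}
Let $V$ be a semisimple dispersive hierarchy. Suppose that for every $i$ the $i$-th characteristic velocity of some flow has a nonzero derivative at $0$ in another characteristic direction. Then $V$ is canonically equivalent to a local hierarchy.
\end{corollary}

For the commuting flows of a semisimple Frobenius manifold, the condition on velocities says that no row of the matrix of rotation coefficients vanishes.

\subsection{Locality of Poisson pencils}

A Poisson bracket is described by symbols with two outputs and any number of inputs.

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
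We construct a hierarchy from the Casimirs of the pencil and apply Theorem~\ref{thm:A} to it. Continuous symbols can be evaluated at all integer momenta, so the usual identities of Poisson calculus hold, also for functionals with linear terms. Let $g$ and $\Gamma_i=(\Gamma^{ab}_i)$ be the contravariant metric and the Christoffel symbols of the limit of $P_2$, and let $\lambda_j(u)$ be the eigenvalues of $g$. We may assume that $g(0)$ is diagonal. Semisimplicity gives $\d_i\lambda_i(0)\neq0$.

\emph{Casimirs.} Let $\lambda\neq\lambda_j(0)$ for all $j$, put $P=P_2-\lambda P_1$, and start from $C_1=\int\xi\cdot u\,dx$ with $\xi\in\C^n$. Suppose that the vector field $T=P\nabla(C_1+\dots+C_r)$ starts with the term $T_r$. Since $T$ preserves $P$, the field $T_r$ preserves the constant part of $P$. This means that
\[
C_{r+1}=-\big(\kin(Q(\kin)-\lambda)\big)^{-1}T_r
\]
is symmetric in all its legs. Hence $k_aC_{r+1}$ is regular and continuous for every leg $a$. For $r\geq2$ the $k_a$ are pairwise coprime, so $C_{r+1}$ is regular and continuous. For $r=1$ the same holds because $P_2$ starts with a local term of degree one.

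We obtain a Casimir of $P$ whose coefficients are linear in $\xi$ and rational in $\lambda$. Casimirs with different $\lambda$ commute with respect to $P_1$, and by rationality so do those with equal $\lambda$. Their flows preserve $P_2$, because $P_2\nabla C=\lambda P_1\nabla C$. Dropping the linear terms, we get a hierarchy $V$. Its Hessians at $0$ commute with $g(0)$, so they are diagonal.

\emph{The hierarchy is semisimple.} The limit of a Casimir satisfies
\[
\d_i\nabla f=-(g-\lambda)^{-1}\Gamma_i\nabla f .
\]
Fix $i,j$. Let $\Pi_j$ be the projection to the $j$-th axis, and put $N=\Pi_j\Gamma_i(0)$ and $\mu=\d_i\lambda_j(0)$. Repeated differentiation shows that the most singular term of $\d_i^s\nabla f(0)$ at $\lambda=\lambda_j(0)$ is
\[
(\lambda-\lambda_j(0))^{-s}\,N(N+\mu)\cdots(N+(s-1)\mu)\,\xi .
\]
Its $i$-th component vanishes if $j\ne i$. If $j=i$, then $N$ has rank one and trace $\mu/2\neq0$, since $\Gamma_i+\Gamma_i^T=\d_ig$, so this component is nonzero. Thus $\d_i^{s+1}f(0)$ has a pole of order $s$ at $\lambda_i(0)$ and poles of smaller order elsewhere. The covectors $\nu_i,\nu'_i,\nu''_i$ are therefore independent.

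\emph{All orders are equal to three.} After the normalization of \S\ref{sec:hier} the matrix $Q$ is diagonal, with entries $q_i(k)$ for $p>0$ and $q_i(-k)$ for $p<0$. Consider the invariance of $P_2$ under the flows, at first order in $u$ and with three legs of colour $i$. If the outputs are $a,b$, it reads
\begin{equation}\label{eq:inv}
\Big(\tfrac12\d_i\lambda_i(0)(k_a-k_b)+\cdots\Big)\Omega=\pm\, k_ak_b\big(q_a(k_a)-q_b(k_b)\big)H_3 .
\end{equation}
Let $q_i(k)-q_i(0)$ vanish to order $s$, and take $a$ positive and $b$ negative. The right hand side is nonzero, so $V$ is dispersive and $m_i=s+1$. Moreover $k_a-k_b$ divides $k_a^s-(-k_b)^s$, so $s$ is even. Hence $m_i=3$ and $\omega_i$ is odd. Now take $a,b$ positive and set $k_a+k_b=0$. Then $\Omega=0$, and~\eqref{eq:inv} shows that $q_i$ is even. So the constant part of $P_2$ is local.

By Theorem~\ref{thm:A} a canonical transformation makes the flows local. Its linear part is diagonal, so it does not change $Q$. By invariance, $\Omega$ times the term of $P_2$ of degree $r\geq 1$ in $u$ is expressed through the flows and the terms of lower degree. Since $\Omega$ is local and nonzero (Lemma~\ref{lem:res}), all terms of $P_2$ are local by induction.
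\end{proof}

\section{Resonances and residues}\label{sec:proof}

\subsection{Strategy of the proof of Theorem~\ref{thm:A}}

Throughout this section $V$ is semisimple and dispersive. The argument has three parts.

\begin{itemize}
\item[1.] We find the possible dispersion relations, and the common divisors of the components of $\Omega$. These exist only for three and four legs.
\item[2.] We linearize the hierarchy by a meromorphic map. Its residues along the common divisors are given by two functions $\beta$ and $\psi$. We determine how they depend on the chamber.
\item[3.] We construct a twisted product with the same residues, and show that the meromorphic map that conjugates the two hierarchies is regular.
\end{itemize}

\subsection{The dispersion relations}

\begin{lemma}\label{lem:disp}
Part~\emph{(a)} of Theorem~\ref{thm:A} holds. Moreover, there is $a_i'\neq0$ such that
\[
\omega_i(G)=a_i'\,\nu_i''(G)\,k^{2m_i-1}+\cdots\qquad\text{for all } G\in V_0\cap\ker\nu_i'.
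\]
\end{lemma}

\begin{proof}
We fix $i$ and omit it. Write $H(x,y)$ for $H_3$ on three legs of colour $i$ with signs $+,+,-$ and momenta $x,y,-z$, where $z=x+y$. Put $\pi_s=x^s+y^s-z^s$. Since $\Omega\wedge H=0$ and $H(0,0)=\nu'\neq0$, there is a scalar series $\delta$ such that
\begin{equation}\label{eq:three}
\omega(x)+\omega(y)-\omega(z)=\delta(x,y)\,H(x,y).
\end{equation}
Comparing initial forms gives $\omega=\nu k+a\nu'k^m+\cdots$ and $\delta=a\pi_m+\cdots$, with $a\neq0$.

Next take four legs of colour $i$ with signs $+,+,+,-$, the positive ones having momenta $x_1,x_2,x_3$. In each splitting let $I$ be the pair of positive legs. Suppose that the new legs have colour $j\neq i$. Then $\Omega(I^c)=k_I(\nu_j-\nu_i+\cdots)$, so $k_IH(I^c)=\sigma\,\Omega(I^c)$ with $\sigma$ regular. The relation $\Omega(I)\wedge H(I)=0$ shows that the corresponding term of~\eqref{eq:comm} equals $\sigma H(I)\wedge\Omega$, and that the constant term of $H(I)$ is a multiple of $\nu_i-\nu_j$. Absorbing these terms into $H_4$, we get
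\begin{equation}\label{eq:four}
\Omega\wedge\tilde H+\sum_{\mathrm{cyclic}}(x_1+x_2)\,H(x_1,x_2)\wedge H(x_1+x_2,x_3)=0,
\end{equation}
where $\tilde H$ is regular and $\tilde H(0)=\nu''$ on $V_0$.

Evaluate~\eqref{eq:four} on $F,G\in V_0$ with $\nu'(F)=1$ and $\nu'(G)=0$. If $\omega(G)=0$, the sum vanishes by~\eqref{eq:three}, and so $\nu''(G)=0$. Otherwise $\omega(G)$ has some order $m+d$ with $d\geq1$, and the initial form $g$ of $H(x,y)(G)$ is a multiple of $\pi_{m+d}/\pi_m$. In particular $g(1,0)\neq0$. The sum in~\eqref{eq:four} then starts with
\[
T=\sum_{\mathrm{cyclic}}(x_1+x_2)\big(g(x_1+x_2,x_3)-g(x_1,x_2)\big).
\]
This polynomial has degree $d+1$ and is nonzero, since $T(x,y,0)=-g(1,0)\pi_{d+1}$. The first term of~\eqref{eq:four} equals
\[
a\,\nu''(G)\Big(\sum x_s^m-\big(\sum x_s\big)^m\Big)
\]
up to terms of degree greater than $m$. Hence $d\geq m-1$, with equality exactly when $\nu''(G)\neq0$. This proves the last assertion of the lemma.

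\emph{The order is at most three.} Take $\nu''(G)\neq0$. Then $d=m-1$, and $T$ is proportional to $\sum x_s^m-(\sum x_s)^m$. By Euler's identity, $\d T/\d x_3$ at $(x,y,0)$ equals $(d+2)g(x,y)$ plus a combination of $z^d$ and $x^d+y^d$. So $g$ is itself such a combination, and
\[
\big(\alpha z^d+\alpha'(x^d+y^d)\big)\pi_m=\pi_{2m-1}
\]
for some constants $\alpha,\alpha'$. The substitution $z=e^\tau$, $x=e^{-\tau}$ gives
\[
(\alpha e^{d\tau}+\alpha'e^{-d\tau})\sinh m\tau=\sinh(2m-1)\tau+O(\tau^m).
\]
If $m\geq4$, the coefficients of $\tau,\tau^2,\tau^3$ force $3(m-1)^2+m^2=(2m-1)^2$, that is, $m=1$. Hence $m\leq3$.

\emph{If $m=3$, then $\omega$ is odd.} The series $\delta=-3axyz+\cdots$ is divisible by $xy$. Its third factor vanishes on a formal curve $z=\gamma(x)=O(x^2)$. By~\eqref{eq:three} it is enough to show that $\gamma=0$, so suppose that $\gamma\neq0$.

Put $e(k)=\omega'(k)-\nu$. Differentiating~\eqref{eq:three} at $y=0$ gives $kH(k,0)=b(k)e(k)$, where $b=1/(3ak)+\cdots$. Differentiating it at the points of the curve shows that $e(x)-e(z)$ and $e(y)-e(z)$ are multiples of $H(x,y)$ there. So~\eqref{eq:four} at $(x,y,0)$, restricted to the curve, becomes
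\[
\big(b(x)+b(y)-b(z)\big)\;e(z)\wedge H(x,y)=0 .
\]
The scalar factor is nonzero, because $b(z)$ has a pole of order at least two in $x$. On $(F,G)$ the wedge product starts with a nonzero multiple of $z^2x^2$, because $\pi_5/\pi_3=\frac56(x^2+y^2+z^2)$ and $z=O(x^2)$. This is a contradiction.
\end{proof}

\subsection{Resonances}

A \emph{wave} is a pair of legs of the same colour, which must have opposite signs if this colour lies in $B$. For a configuration with at least three legs define
\[
\Delta=\prod k_I ,
\]
where the product runs over the splittings $\{I,I^c\}$ in which each part is a single leg or a wave. In particular $\Delta=1$ for five or more legs.

\begin{lemma}\label{lem:res}
The greatest common divisor of the components of $\Omega$ is $\Delta$. In particular $\Omega\neq0$, and if $M$ is meromorphic and $\Omega M$ is regular, then $\Delta M$ is regular.
\end{lemma}

\begin{proof}
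A leg or a wave of total momentum zero contributes nothing to $\Omega$, so $\Delta$ divides $\Omega$. Let $\kappa_i$ be the total momentum of the legs of colour $i$. Put $\pi^i_s=\sum\varepsilon_a^{s-1}k_a^s$, the sum over these legs, where $\varepsilon_a$ is the sign. The linear part of $\Omega$ is $\sum\nu_i\kappa_i$. If three or more colours occur, two components have independent linear parts, and we are done.

Suppose that two colours $i,j$ occur. One component has linear part $\kappa_i$, so it is prime. This settles the case $\Delta\neq1$. Otherwise the legs of one colour, say $i$, are neither a single leg nor a wave, and then $\kappa_i$ does not divide $\pi^i_{m_i}$. Choose $F$ such that $\nu_i'(F)=1$ and the other $3n-1$ covectors vanish on $F$. By Lemma~\ref{lem:disp} the initial form of $\Omega(F)$ is $a_i\pi^i_{m_i}$, so this component is coprime to the first.

Suppose finally that all $r$ legs have the same colour, of order $m$. By Lemma~\ref{lem:disp}, two components have initial forms $\pi_m$ and $\pi_{2m-1}$. If $r\leq4$, then $\pi_m$ is a nonzero multiple of $\Delta$, unless $m=2$ and three legs have the same sign. In that case, up to constants,
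\[
\pi_2=k_1k_2+k_2k_3+k_1k_3,\qquad \pi_3=(k_1+k_2)(k_2+k_3)(k_1+k_3),
\]
and these are coprime. If $r\geq5$, note that the Jacobian matrix of $\pi_1,\pi_m,\pi_{2m-1}$ on $\C^r$ is a Vandermonde matrix, up to factors. It has rank three outside a set of dimension two. Hence the common zeros have no component of dimension $r-2$, and $\pi_m,\pi_{2m-1}$ are coprime on $\pi_1=0$.
\end{proof}

\subsection{The linearizing map and its residues}

If $H_r$ is the first nonzero term after $H_2$, then $\Omega\wedge H_r=0$. So $H_r=\Omega S$ with $S$ meromorphic, and the time-one map of $\pm S$ removes it. Continuing in this way, we obtain a meromorphic map $u=\Psi(\zeta)$, tangent to the identity, that takes the linear parts of the flows to the flows $X$ themselves. Write $H_3=s\,\Omega$. The first terms of $\Psi$ satisfy
\begin{equation}\label{eq:psi}
\Psi_2=\kin s,\qquad \Omega\,\Psi_3=\kin\Big(H_4+\sum_Jk_J\,s(J)H(J^c)\Big),
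\end{equation}
where $J$ runs over the three pairs of inputs.

Consider a wave $\{1,\bar1\}$ of colour $i$ and a third leg $0$ of colour $j$. Put
\[
e^j_1=e^j_{\bar 1}=\omega_1'(k_1)-\nu_j .
\]
Then $\Omega=-k_0e_1^j+O(k_0^2)$. Since $\Delta s$ is regular, we have
\[
H_3|_{k_0=0}=\beta^j_1\,e_1^j
\]
for a Laurent series $\beta_1^j$ in $k_1$. If $j\neq i$ it is a power series. If $j=i$ and the leg $1$ is positive, or if $j=i\in K$, then
\begin{equation}\label{eq:lead}
\beta^i_1=\frac1{m_ia_ik_1^{m_i-1}}+\cdots .
\end{equation}
By continuity $\beta^j$ does not depend on the sign of the leg $0$. We write $\beta^j_{\varepsilon\varepsilon'}$, where $\varepsilon,\varepsilon'$ are the signs of $p_1,-p_{\bar1}$. For $i\in B$ we set $\beta^j_{+-}=\beta^j_{-+}=0$. The symmetry of $H_3$ implies that $\beta^j_{--}(k)=\beta^j_{++}(-k)$, and that $\beta^j_{+-}$ and $\beta^j_{-+}$ are even.

Now consider two waves $\{1,\bar1\}$ and $\{2,\bar2\}$. Put $t=k_1+k_{\bar1}$ and
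\[
\hH=\Big(H_4+\sum_{J=\{1,2\},\{1,\bar2\}}k_J\,s(J)H(J^c)\Big)\Big|_{t=0}.
\]
Since $\Omega(J)=-\Omega(J^c)$ at $t=0$, a term of the sum does not change when $J$ is replaced by $J^c$.

\begin{lemma}\label{lem:poles}
\emph{(a)} The only poles of $\Psi_2$ are at $k_0=0$, where $0$ is an input and the other input $1$ forms a wave with the output. They are simple, with residue $-k_1\beta_1^j$. If instead the inputs form a wave, then $\Psi_2=\beta^j$ at $\kin=0$, where $j$ is the colour of the output.

\emph{(b)} For two waves with output $\bar1$, the symbol $\Psi_3$ has at most a simple pole at $t=0$. Its residue is $k_1\psi$, where $\psi$ is determined by
\begin{equation}\label{eq:hat}
\hH=\psi\,(e_1^j-e_2^j)-\sum_l\beta_1^l\beta_2^l\,e_1^l .
\end{equation}
The function $\psi$ is the same on two chambers adjacent along $p_1+p_{\bar1}=0$.
\end{lemma}

\begin{proof}
Part (a) follows from $\Psi_2=\kin s$ and $s=-\beta^j/k_0+O(1)$. For (b), we have $\Omega=t(e^j_1-e^j_2)+O(t^2)$ for any $j$. By (a), the term $J=\{2,\bar2\}$ in~\eqref{eq:psi} equals $\sum_l\beta_2^l\beta_1^le_1^l$ at $t=0$. This gives~\eqref{eq:hat}. The last claim follows from the continuity of $H_4$, because the other terms of~\eqref{eq:hat} do not depend on the sign of $p_1+p_{\bar1}$.
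\end{proof}

We call the residues of $\Psi_2$ and $\Psi_3$ along the factors of $\Delta$ simply \emph{the residues of $\Psi$}. They do not change if $\Psi$ is followed by a Miura transformation $M$ tangent to the identity. Indeed, $\Psi_2$ changes by $M_2$, and $\Psi_3$ changes by $M_3+M_2(\,\cdot\,,\Psi_2)$, which has poles only where the momentum of an input vanishes.

\subsection{Relations between the residues}

By Lemma~\ref{lem:disp}, we have $e_1^j\wedge e_1^l\ne0$ for $j\neq l$. We also have $e_1^j\wedge e_2^j\neq0$, even after restriction to $V_0$. In a configuration with legs $0,1,\bar1$, we denote by $\varepsilon_1,\dots,\varepsilon_4$ the signs of
\[
p_1,\qquad p_1+p_0,\qquad -p_{\bar1}-p_0,\qquad -p_{\bar1}.
\]
When further legs are present, all patterns occur except $(+,-,-,+)$ and $(-,+,+,-)$.

\begin{lemma}\label{lem:rel}
\emph{(a)} For a wave of any colour and for $j\neq l$,
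\begin{equation}\label{eq:R4}
\beta^j_{\varepsilon_1\varepsilon_2}\beta^l_{\varepsilon_2\varepsilon_4}=\beta^l_{\varepsilon_1\varepsilon_3}\beta^j_{\varepsilon_3\varepsilon_4}.
\end{equation}

\emph{(b)} Take a configuration that consists of two waves and a leg $0$ of colour $j$. For $a\in\{1,\bar1,2,\bar2\}$, let $\beta[a]$ be the coefficient $\beta^j$ of $H(\{0,a\})$, with the new leg of the colour of $a$. Let $\hH[a]$ be the value of $\hH$ on the chamber obtained by adding $p_0$ to $p_a$. Then
\begin{equation}\label{eq:R5}
\sum_ak_a\,\beta[a]\;e_a^j\wedge\hH[a]=0,
\end{equation}
where $k_{\bar1}=-k_1$ and $k_{\bar2}=-k_2$. The term $a$ is omitted if its colour lies in $B$ and $p_a$, $p_a+p_0$ have opposite signs.
\end{lemma}

\begin{proof}
In both cases we restrict~\eqref{eq:comm} to the subspace where the waves and the additional legs have momentum zero. There $\Omega=0$. Call a pair $J$, together with a colour of the new leg, \emph{resonant} if $\Omega(J)=0$ on this subspace.

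(a) Add to the wave two legs $0,0'$ of colours $j,l$. If $J$ is not resonant, then $H(J)$ and $H(J^c)$ are both multiples of $\Omega(J)$, and their product vanishes. The pair $\{0,0'\}$ has $k_J=0$. The pairs $\{0,1\}$ and $\{0',1\}$ remain, and they give $k_1\,e_1^j\wedge e_1^l$ times the difference of the two sides of~\eqref{eq:R4}.

(b) The equation is $\sum_Jk_JH(J)\wedge H(J^c)=0$, with the sum over all pairs. If $J$ is not resonant, then $H(J)=-s(J)\Omega(J^c)$. By~\eqref{eq:comm} for four legs, its term equals
\[
k_J\,s(J)\sum_{J'\subset J^c}k_{J'}\,H(J')\wedge H(J,J').
\]
Here $J'$ is a pair, and $H(J,J')$ is $H_3$ on the fifth leg and two legs of momenta $k_J$, $k_{J'}$. If $J'$ is not resonant either, the terms $(J,J')$ and $(J',J)$ add up to a multiple of
\[
\big(\Omega(J)+\Omega(J')\big)\wedge H(J,J')=-\Omega(J,J')\wedge H(J,J')=0 .
\]
We are left with
\[
\sum_{J'\ \text{resonant}}k_{J'}H(J')\wedge\Big(H(J'^c)+\sum_{J\subset J'^c\ \text{not resonant}}k_J\,s(J)H(J,J')\Big)=0 .
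\]
A pair that meets both waves is not resonant, by Lemma~\ref{lem:res}. The waves themselves are resonant, but have $k_{J'}=0$. The pair $\{0,a\}$ is resonant exactly when $a$ and the new leg form a wave, and then the expression in parentheses is $\hH[a]$.
\end{proof}

\subsection{The first residue}

\begin{proposition}\label{prop:beta}
For a wave of colour $i\in B$ we have $\beta^j=0$ for all $j\neq i$. After a continuous diagonal linear canonical transformation, all the coefficients $\beta^j$ of waves with colour in $K$ are even and independent of the chamber.
\end{proposition}

\begin{proof}
Let $i\in B$. For the pattern $(+,+,-,+)$, equation~\eqref{eq:R4} gives $\beta^j_{++}\beta^i_{++}=0$. By~\eqref{eq:lead} we get $\beta^j=0$.

Let $i\in K$. We apply~\eqref{eq:R5} with all five legs of colour $i$, and write $\beta=\beta^i$. We restrict to $V_0$. There $e^l_a$ does not depend on $l$, and $e_1\wedge\hH=-\psi\,e_1\wedge e_2$. Take $p_2$ much larger than $|p_0|,|p_1|,|p_{\bar1}|$. Then the terms $a=2,\bar2$ cancel. By Lemma~\ref{lem:poles}, on the chambers that occur $\psi$ depends only on the signs of the two legs of the first wave. Indexing it in the same way as $\beta$, we obtain
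\begin{equation}\label{eq:bp}
\beta_{\varepsilon_1\varepsilon_2}\psi_{\varepsilon_2\varepsilon_4}=\psi_{\varepsilon_1\varepsilon_3}\beta_{\varepsilon_3\varepsilon_4}.
\end{equation}

We claim that $\psi\neq0$ on every chamber. Let $F\in V_0$ with $\nu_i'(F)=1$. If $\psi=0$, then by~\eqref{eq:hat} the initial form of $\hH(F)$ is $-1/(3a_ik_2^2)$. In the definition of $\hH(F)$, however, the terms of lowest degree are $\mp1/(3a_ik_1k_2)$, and they cancel. So $\hH(F)$ has no term of degree $-2$, which proves the claim.

The pattern $(+,+,-,-)$ in~\eqref{eq:bp} now gives $\beta_{++}=\beta_{--}$, so this series is even. The patterns $(+,+,+,-)$ and $(+,+,-,+)$ together give $\beta_{+-}\beta_{-+}=\beta_{++}^2$. The series $c=(\beta_{++}/\beta_{+-})^{1/2}=1+\cdots$ is even. Multiply the positive legs of colour $i$ by $c(k)$ and the negative ones by $1/c(k)$. This transformation is canonical and continuous, and it makes the four series $\beta_{\varepsilon\varepsilon'}$ equal.

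Finally, \eqref{eq:R4} with $j=i$ becomes $\beta^l_{\varepsilon_2\varepsilon_4}=\beta^l_{\varepsilon_1\varepsilon_3}$. Taking $\varepsilon_1=\varepsilon_3=+$, we see that $\beta^l$ does not depend on the chamber. Hence it is even.
\end{proof}

For $i\in B$ and $j\neq i$ it follows that $H_3$ vanishes at $k=0$ on legs of colours $i,i,j$. This is part (b) of Theorem~\ref{thm:A}. From now on we assume that the transformation of Proposition~\ref{prop:beta} has been made.

\subsection{The second residue}

In a wave with colour in $B$ we let the unbarred leg be the positive one. Exchanging the labels within a wave does not affect~\eqref{eq:hat}.

\begin{proposition}\label{prop:psi}
For a wave of colour $i\in B$ we have $\beta^i=1/(2a_ik)$. For two waves of colours $i_1,i_2$, the function $\psi$ is as follows.
\begin{enumerate}
\item[(i)] If $i_1,i_2\in K$, it does not depend on the chamber.
\item[(ii)] If $i_1\in B$ and $i_2\neq i_1$, then $\psi=0$.
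\item[(iii)] If $i_1\in K$ and $i_2=i\in B$, then $\psi=\beta_1^i\beta_2^i$.
\item[(iv)] If $i_1=i_2=i\in B$, then $\psi=0$ when the leg with the smallest $|p_a|$ lies in the first wave, and $\psi=\beta_1^i\beta_2^i$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
The chambers on which both pairs are waves fill a convex cone. Let $p^*$ be a generic point of a wall $p_I=0$ that meets this cone or bounds it. We apply~\eqref{eq:R5} at a generic point close to $(0,p^*)$, at which both pairs are waves and $p_I$, $p_I+p_0$ have opposite signs. Then $\hH[a]$ is taken on one side of the wall for $a\in I$, and on the other side for $a\notin I$. By Proposition~\ref{prop:beta}, the sum in~\eqref{eq:hat} is the same throughout the cone, and $\sum_ak_a\beta_a^je_a^j=0$.

Suppose first that the wall is interior. Denote the jump of $\psi$ across it by $[\psi]$. Since $e_a^j\wedge(e^j_1-e^j_2)=-e_1^j\wedge e_2^j$ for all $a$, we obtain
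\begin{equation}\label{eq:wall}
\Big(\sum_{a\in I}k_a\beta^j_a\Big)[\psi]=0\qquad\text{for every } j.
\end{equation}

Suppose next that the wall bounds the cone. Then $I=\{a\}$ for a leg $a$ of some colour $i\in B$. The term $a$ is omitted in~\eqref{eq:R5}, and for $j=i$ the other three terms give $e_a^i\wedge\hH=0$. In this case $\hH=\psi(e^i_1-e^i_2)-\beta_1^i\beta_2^ie^i_1$. So, on the adjacent chamber,
\begin{equation}\label{eq:edge}
\psi=0\ \text{ if } a\in\{1,\bar1\},\qquad \psi=\beta_1^i\beta_2^i\ \text{ if } a\in\{2,\bar2\}.
\end{equation}

Let $i_1=i_2=i\in B$. There are four chambers, according to the leg $a$ with the smallest $|p_a|$, and each is adjacent to the wall $p_a=0$. So~\eqref{eq:edge} gives (iv). In particular $\psi$ jumps across $p_1+p_{\bar2}=0$, and~\eqref{eq:wall} forces
\[
k_1\beta^i(k_1)=k_2\beta^i(k_2).
\]
Hence $k\beta^i(k)$ is constant, and its value is given by~\eqref{eq:lead}.

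In the remaining cases $\psi$ has no jumps. For $I=\{1,\bar1\}$ this is Lemma~\ref{lem:poles}. For a single leg, use~\eqref{eq:wall} with $j$ equal to its colour. For $I=\{1,2\}$ and $I=\{1,\bar2\}$, use $j=i_1$. The factor $k_1\beta_1^j\pm k_2\beta_2^j$ is nonzero: if $i_1=i_2\in K$ its first term has a pole, and if $i_1\ne i_2$ its second term vanishes at $k_2=0$. Thus $\psi$ is constant on the cone. This is (i), and (ii) and (iii) follow from~\eqref{eq:edge}.
\end{proof}

\subsection{Construction of the twisted product}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It remains to prove (c) and (d). We use the following consequence of Lemma~\ref{lem:res} several times. Let $M_r$ be meromorphic symbols with $r$ inputs, such that $\Omega M_r$ is a polynomial expression in regular symbols and in the $M_s$ with $s<r$. If $M_2$ and $M_3$ have no poles along the factors of $\Delta$, then all $M_r$ are regular.

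\emph{An invariant submanifold.} Let $\Psi^0$ consist of the $K$-components of $\Psi$, restricted to $\zeta^B=0$. The image of $\{\zeta^B=0\}$ under $\Psi$ is a graph $u^B=\Gamma(u^K)$, and it is invariant under the flows. Invariance gives a recursion of the above type for $\Gamma$. Its quadratic term is regular by Lemma~\ref{lem:poles}. For its cubic term $\Delta=1$, because the output is the only leg of its colour. So $\Gamma$ is regular, and $X^0(\mathsf v)=X^K(\Gamma(\mathsf v),\mathsf v)$ is a commuting family of regular vector fields, linearized by $\Psi^0$.

\emph{The family $X^0$ can be made local.} Its linear part is local by (a). Suppose that $\Psi^0_s$, and hence $X^0_s$, is local for $s<r$. Then $\Omega\Psi^0_r-X^0_r$ is local. Denote the average over all chambers by a bar, and put $M=\bar\Psi_r^0-\Psi^0_r$. Then
\[
\Omega M=\bar X^0_r-X^0_r
\]
is regular. The residues of $\Psi^0$ do not depend on the chamber, by Propositions~\ref{prop:beta} and~\ref{prop:psi}(i). So $M$ is regular. Composing with $\mathsf v\mapsto\mathsf v+M(\mathsf v)$ makes $\Psi^0_r$ local and keeps the residues. By induction we may assume that $\Psi^0$ and $X^0$ are local.

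\emph{The fields $Y_i$.} For $i\in B$, let $y_i$ be the diagonal linear vector field whose entry of colour $l\in K$ is $-k\beta^i(k)$, with $\beta^i$ taken for a wave of colour $l$. These entries are odd power series. Let $Y_i$ be the image of $y_i$ under $\Psi^0$. The fields $Y_i$ are local and meromorphic, and they commute with each other and with $X^0$. The equation $[X^0,Y_i]=0$ is a recursion of the above type.

Let $\Omega_i$ be formed from $y_i$ as $\Omega$ is formed from $\omega$. It is divisible by $\Delta$, because $y_i$ is odd. Hence
\[
(Y_i)_2=\Omega_i\Psi_2^0,\qquad (Y_i)_3=\Omega_i\Psi^0_3-(Y_i)_2(\,\cdot\,,\Psi_2^0)
\]
have no poles along $\Delta$, and $Y_i$ is regular.

\emph{Comparison.} For $i\in B$ put $h_i=2a_i$, and define $f_i=O(u^2)$, depending linearly on $F\in V$, by $\omega_i(k)(F)=f_i'(h_ik)/h_i$. Let $X'$ be the twisted product~\eqref{eq:twist} of these data. It has the same linear part as $X$, and it is linearized by the map $\Psi'$ given by
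\[
w^i=\Psi^{\mathrm{BO}}(\zeta^i),\qquad v=\exp\Big(\sum_{i\in B}(D^{-1}w^i)\,Y_i\Big)\Psi^0(\zeta^K).
\]
Here $\Psi^{\mathrm{BO}}$ linearizes the BO hierarchy with parameter $h_i$. We check that $\Psi$ and $\Psi'$ have the same residues. Neither quadratic term has a pole at $\kin=0$, and the other cases are as follows.

\begin{itemize}
\item If all colours lie in $K$, the residues agree by the construction of $\Psi^0$.
\item If all legs have the same colour $i\in B$, they agree by Proposition~\ref{prop:psi}, which also applies to the BO hierarchy by Lemma~\ref{lem:bo}.
\item If the output has colour $i\in B$ and another colour occurs, both residues vanish, by Propositions~\ref{prop:beta} and~\ref{prop:psi}(ii).
\item Let the output belong to a wave with colour in $K$, and let the remaining inputs have colour $i\in B$. Then $\Psi'_2=y_i(k_1)/k_0$ has the required residue $-k_1\beta_1^i$. Moreover
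\[
\Psi_3'=y_i(k_1)\,\frac{\Psi_2^{\mathrm{BO}}(k_2,k_{\bar2})}{k_2+k_{\bar2}}+\frac{y_i(k_1)^2}{k_2k_{\bar2}} .
\]
Since $k_2+k_{\bar2}=-t$, its residue at $t=0$ is $k_1\beta_1^i\beta_2^i$, by Lemma~\ref{lem:poles}(a). This agrees with Proposition~\ref{prop:psi}(iii).
\end{itemize}

The map $\Phi=\Psi'\circ\Psi^{-1}$ takes $X$ to $X'$, so it satisfies a recursion of the above type. Its terms
\[
\Phi_2=\Psi_2'-\Psi_2,\qquad \Phi_3=\Psi_3'-\Psi_3-\Phi_2(\,\cdot\,,\Psi_2)
\]
have no poles along $\Delta$. Hence $\Phi$ is a Miura transformation, which proves (c).

\emph{The pure cases.} A meromorphic functional $S$ with at least three legs is regular if its flow is regular, because $k_aS$ is then regular for every leg $a$.

Suppose that $B=\emptyset$. Then $X^0=X$, and the field $M$ in the second step is the flow of $S=(\bar H_{r+1}-H_{r+1})/\Omega$. So $S$ is regular, and we can use its time-one map in place of $\mathsf v\mapsto \mathsf v+M(\mathsf v)$.

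Suppose that $K=\emptyset$. Then $\Psi$ and $\Psi'$ are composed of time-one maps of meromorphic functionals. So $\Phi$ is an ordered product of the time-one maps of meromorphic functionals $S_3,S_4,\dots$, where $S_r$ has $r$ legs. Since $\Phi$ is regular, each $S_r$ is regular, by induction on $r$. This proves (d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{abw} A.~G.~Abanov, E.~Bettelheim, P.~Wiegmann, \emph{Integrable hydrodynamics of Calogero--Sutherland model: bidirectional Benjamin--Ono equation}, J. Phys. A 42 (2009), 135201.

\bibitem{bmm} E.~Blackstone, P.~D.~Miller, M.~D.~Mitchell, \emph{Universality in the small-dispersion limit of the Benjamin--Ono equation}, arXiv:2410.21581.

\bibitem{cps} G.~Carlet, H.~Posthuma, S.~Shadrin, \emph{Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed}, J. Differential Geom. 108 (2018), 63--89.

\bibitem{d06} B.~Dubrovin, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws, II: universality of critical behaviour}, Comm. Math. Phys. 267 (2006), 117--139.

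\bibitem{dlz} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws I: quasi-triviality of bi-Hamiltonian perturbations}, Comm. Pure Appl. Math. 59 (2006), 559--615.

\bibitem{dz} B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem{fs} A.~S.~Fokas, P.~M.~Santini, \emph{Bi-Hamiltonian formulation of the Kadomtsev--Petviashvili and Benjamin--Ono equations}, J. Math. Phys. 29 (1988), 604--617.

\bibitem{gk} P.~G\'erard, T.~Kappeler, \emph{On the integrability of the Benjamin--Ono equation on the torus}, Comm. Pure Appl. Math. 74 (2021), 1685--1747.

\bibitem{hi} F.~Hern\'andez Iglesias, \emph{A proof of the Hodge universality conjecture at nonzero dispersion}, arXiv:2609.11469.

\bibitem{lz05} S.-Q.~Liu, Y.~Zhang, \emph{Deformations of semisimple bihamiltonian structures of hydrodynamic type}, J. Geom. Phys. 54 (2005), 427--453.

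\bibitem{lsv} P.~Lorenzoni, S.~Shadrin, R.~Vitolo, \emph{Miura-reciprocal transformations and localizable Poisson pencils}, Nonlinearity 37 (2024), 025001.

\bibitem{mra} D.~Masoero, A.~Raimondo, P.~R.~S.~Antunes, \emph{Critical behavior for scalar nonlinear waves}, Physica D 292--293 (2015), 1--7.

\bibitem{mn02} A.~V.~Mikhailov, V.~S.~Novikov, \emph{Perturbative symmetry approach}, J. Phys. A 35 (2002), 4775--4790.

\bibitem{mn03} A.~V.~Mikhailov, V.~S.~Novikov, \emph{Classification of integrable Benjamin--Ono-type equations}, Mosc. Math. J. 3 (2003), 1293--1305.

\bibitem{ns} M.~Nazarov, E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA 9 (2013), 078.

\bibitem{sw} J.~A.~Sanders, J.~P.~Wang, \emph{On the integrability of homogeneous scalar evolution equations}, J. Differential Equations 147 (1998), 410--434.

\bibitem{ts} S.~P.~Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR-Izv. 37 (1991), 397--419.

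\bibitem{zooc} V.~E.~Zakharov, A.~V.~Odesskii, M.~Onorato, M.~Cisternino, \emph{Integrable equations and classical S-matrix}, arXiv:1204.2793.

\bibitem{zs} V.~E.~Zakharov, E.~I.~Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D 29 (1988), 283--320.

\end{thebibliography}

\end{document}
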